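\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CLThres}{\mathsf{CLThres}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\veps}{\varepsilon}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\title{Learning Markov Forest Distributions:\\ A Short Proof of the Error Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\CLThres$ algorithm of Tan, Anandkumar and Willsky estimates a discrete Markov forest from $n$ samples by deleting the edges of the Chow-Liu tree whose empirical mutual information is below a threshold $\veps_n$. A short proof of their theorem on its error rate is given. One exact identity for the KL-divergence replaces the quadratic approximation and the semidefinite program of the original proof, and no earlier result on learning trees is needed. The argument also determines the constant in the exponent: for every disconnected forest, the error probability is $\exp(-n\veps_n+O(\log n))$. For trees, the error exponent is shown to exist and to be positive, however ties are broken.
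\end{abstract}

\section{Introduction}

A graphical model describes the conditional independences among random variables by means of a graph \citep{Lau96}. If the graph is known to be a tree, its maximum-likelihood estimate is a max-weight spanning tree for the empirical mutual information \citep{CL68}. If the graph may be disconnected, this estimate has too many edges and must be pruned.

\citet{TAW11} proposed to prune at a threshold $\veps_n$ that tends to zero slowly, and called the algorithm $\CLThres$. Their main theorem (Theorem~3 in the arXiv version) says that for a disconnected forest, the probability of learning a wrong edge set lies between $\exp(-(C_P+o(1))n\veps_n)$ and $\exp(-(1-o(1))n\veps_n)$, where $C_P>1$ depends on the model. For a tree, it says that this probability has a positive error exponent.

Their proof conditions on the success of the Chow-Liu step, whose error exponent is taken from \citet{TATW11}, and then treats underestimation and overestimation of the number of edges separately. For overestimation, the divergence and the mutual information are replaced by quadratic forms. The resulting non-convex program is bounded by its Lagrangian dual, and this semidefinite program is solved through the eigenvalues of a Hessian. We show that all of these steps can be dispensed with.

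\subsection{Main Contributions}

Firstly, we prove the whole theorem, under the original hypotheses, from textbook facts about types and entropy. For a disconnected forest, the upper bound follows from a single inclusion: for large $n$, an error of any kind forces the empirical distribution to be at divergence at least $\veps_n$ from the true one. Each lower bound follows by rounding a suitable distribution to a type.

Secondly, the two bounds for disconnected forests match, so every $C_P>1$ is admissible.

Thirdly, for trees we prove that the limit defining the error exponent exists. This requires control of ties between mutual information values. One contraction inequality shows both that the true model has no harmful ties and that ties in other distributions can be broken at negligible cost.

\subsection{Related Work}

The algorithm and the theorem are due to \citet{TAW11}, as is the use of the method of types for this problem. We know of no other proof of their theorem. For trees, consistency goes back to \citet{CW73}. The error exponent was studied by \citet{TATW11}, who traced errors to a non-edge overtaking an edge on the path between its endpoints. Our Lemma~\ref{lem:conditions} is this standard spanning tree criterion with a threshold added, and our exponent for trees is a variant of theirs. The criterion also underlies the finite-sample results of \citet{BK20} and \citet{NKS19}, and the margin in \eqref{eqn:margin} is modeled on the information threshold of the latter paper. \citet{TTZ20} obtained exact asymptotics for homogeneous Ising trees. \citet{BGPV21} analyzed the empirical mutual information as a test of independence in order to learn trees approximately.

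The individual tools are classical. Estimating the tails of multinomial likelihood ratio statistics by counting types goes back to \citet{Hoe65}; see \citet{Kal85} for moderate deviations. The identity \eqref{eqn:identity} is well known, and \citet{GG10} use it to bound the empirical mutual information of independent variables. Lemma~\ref{lem:noise} is the contraction implied by Doeblin's condition; see \citet{Rag16} and \citet{MS23}. Our contribution is to assemble these tools into a short and complete proof with the sharp constant.

\subsection{Organization of Paper}

Section~\ref{sec:formulation} fixes the model and lists the facts we take as known. Section~\ref{sec:algorithm} recalls the algorithm. Section~\ref{sec:result} states the theorem and explains the idea of its proof, and Section~\ref{sec:conclusion} concludes. Complete proofs are in the appendices.

\section{Preliminaries and Problem Formulation}\label{sec:formulation}

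Let $V=\{1,\ldots,d\}$ and $\calX=\{1,\ldots,r\}$ with $d,r\ge2$, and let $\calP(\calX^d)$ be the set of distributions on $\calX^d$. For $Q\in\calP(\calX^d)$, we write $Q_u$ for the marginal at a node $u$ and $Q_f$ for the marginal on a pair of distinct nodes $f=\{u,v\}$. The mutual information of the pair is $I(Q_f):=\KL{Q_f}{Q_uQ_v}$. Logarithms are natural.

The model is that of \citet{TAW11}. The true distribution $P$ is Markov on a forest $T_P=(V,E_P)$ with $k$ edges:
\[
P(\bx)=\prod_{i\in V}P_i(x_i)\prod_{\{i,j\}\in E_P}\frac{P_{i,j}(x_i,x_j)}{P_i(x_i)P_j(x_j)}.
\]
The marginals in this formula are positive, and the forest is minimal, so that $I(P_e)>0$ for all $e\in E_P$. Thus $P$ is positive, different components of $T_P$ are independent, and the variables along any path form a Markov chain. Positivity makes $\KL{\cdot}{P}$ continuous on $\calP(\calX^d)$. The forest is \emph{proper} if $k<d-1$.

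A pair $f\notin E_P$ is a \emph{cross pair} if its endpoints lie in different components of $T_P$. Otherwise it is a \emph{chord}, and it \emph{spans} each edge on the path in $T_P$ between its endpoints.

We use the following facts from \citet{CT06}.
\begin{itemize}
\item[(F1)] On an alphabet of size $m$, there are at most $(n+1)^m$ types (empirical distributions) of $n$ samples. For i.i.d.\ samples from $\nu$, each type $\mu$ has probability between $(n+1)^{-m}e^{-n\KL{\mu}{\nu}}$ and $e^{-n\KL{\mu}{\nu}}$ (Theorems 11.1.1 and 11.1.4).
\item[(F2)] On an alphabet of size at most $m$, if $\|\mu-\nu\|_1\le\theta\le1/2$, then the entropies satisfy $|H(\mu)-H(\nu)|\le\theta\log(m/\theta)$ (Theorem 17.3.3).
\item[(F3)] Taking marginals does not increase divergence. Mutual information obeys the data processing inequality and, for a fixed input distribution, is convex in the channel (Theorems 2.5.3, 2.8.1 and 2.7.4).
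\end{itemize}

\subsection{Problem Statement}

We observe $n$ independent samples from $P$. Their joint law is $P^n$ and their type is $\hP\in\calP(\calX^d)$. The task is to recover $E_P$ without knowing $k$.

\section{The Forest Learning Algorithm: $\CLThres$}\label{sec:algorithm}

Given a threshold $\veps_n>0$, the algorithm estimates the edge set as follows.
\begin{enumerate}
\item Give each pair $f$ the weight $w_f:=I(\hP_f)$.
\item Find the edge set $T$ of a max-weight spanning tree on $V$.
\item Keep the edges of $T$ with $w_e>\veps_n$ and delete those with $w_e<\veps_n$. Output the set $\hE_n$ of edges that are kept.\footnote{\citet{TAW11} phrase this step as sorting the edges of $T$ and cutting the list where the weights cross $\veps_n$. It is understood that all of the edges, or none, may be kept.}
\end{enumerate}
Ties in Steps 2 and 3 may be resolved by any rule. The error event is $\calA_n:=\{\hE_n\ne E_P\}$.

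\section{Structural Consistency for Fixed Model Size}\label{sec:result}

We now fix $P$ and let $n\to\infty$. Define the \emph{margin} of $Q\in\calP(\calX^d)$ by
\begin{equation}
G(Q):=\min\Big(\{I(Q_e):e\in E_P\}\cup\{I(Q_e)-I(Q_f):f\text{ spans }e\}\Big), \label{eqn:margin}
\end{equation}
with $G\equiv1$ if $k=0$. This is a continuous function of $Q$. With the convention $\inf\emptyset=\infty$, let
\[
K:=\inf\{\KL{Q}{P}:G(Q)\le0\}.
\]

\subsection{Error Rate for Forest Structure Learning}

\begin{theorem}[Error Rate of $\CLThres$]\label{thm:main}
Suppose that $\veps_n\to0$ and $n\veps_n/\log n\to\infty$. If $T_P$ is a proper forest, then $\log P^n(\calA_n)=-n\veps_n+O(\log n)$, and hence
\begin{equation}
\lim_{n\to\infty}\frac{1}{n\veps_n}\log P^n(\calA_n)=-1. \label{eqn:forest}
\end{equation}
If $T_P$ is a tree, then $0<K<\infty$ and
\begin{equation}
\lim_{n\to\infty}\frac1n\log P^n(\calA_n)=-K. \label{eqn:tree}
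\end{equation}
\end{theorem}

\subsection{Interpretation of Result}

\citet{TAW11} assert that the sequence in \eqref{eqn:forest} has limit superior at most $-1$ and limit inferior at least $-C_P$ for some $C_P\in(1,\infty)$, and that the limit in \eqref{eqn:tree} exists and is negative. Theorem~\ref{thm:main} contains all three assertions and shows that their upper bound is exact.

For brevity, our proof counts types on $\calX^d$, so the constant in $O(\log n)$ is of order $r^d$. Counting types on $\calX^2$ instead gives a prefactor that is polynomial in $d$, as high-dimensional applications require.

\begin{corollary}[Bound Uniform in the Dimension]\label{cor:uniform}
Suppose that every entry of every pairwise marginal of $P$ is at least $\kappa>0$, and that $I(P_e)\ge I_0>0$ for all $e\in E_P$. There is an $\veps_0>0$, depending only on $r$, $\kappa$ and $I_0$, such that whenever $\veps_n\le\veps_0$,
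\[
P^n(\calA_n)\le\binom d2(n+1)^{r^2}e^{-n\veps_n}.
\]
\end{corollary}

\subsection{Proof Idea}

For a cross pair $f=\{u,v\}$ we have $P_f=P_uP_v$. Splitting the logarithm in the definition of divergence gives, for every $Q$,
\begin{equation}
\KL{Q_f}{P_f}=I(Q_f)+\KL{Q_u}{P_u}+\KL{Q_v}{P_v}. \label{eqn:identity}
\end{equation}
So raising the weight of a cross pair to $\veps_n$ costs divergence at least $\veps_n$, and exactly $\veps_n$ if the node marginals stay fixed. This is the source of the constant $-1$. Every other error requires $G(\hP)\le\veps_n$, which costs divergence at least $K-o(1)$. Cross pairs therefore determine the rate for proper forests. A tree has no cross pairs, and its rate is $K$.

\section{Conclusion}\label{sec:conclusion}

The error rate of $\CLThres$ follows from the exchange property of spanning trees, the identity \eqref{eqn:identity} and a count of types. This route gives the exact exponent for both proper forests and trees. We have not revisited the scaling laws or the risk bounds of \citet{TAW11}. It would be interesting to determine the polynomial factor that remains in the error probability.

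\appendix

\section{Proof of Theorem~\ref{thm:main}}

We first state three lemmas, which are proved at the end of this appendix.

\begin{lemma}[Conditions for Recovery]\label{lem:conditions}
Consider the inequalities
\begin{itemize}
\item[(a)] $w_e>\veps_n$ for each $e\in E_P$;
\item[(b)] $w_e>w_f$ for each chord $f$ and each edge $e$ that it spans;
\item[(c)] $w_f<\veps_n$ for each cross pair $f$.
\end{itemize}
If all of them hold, then $\hE_n=E_P$. If any one of them is strictly reversed, then $\hE_n\ne E_P$.
\end{lemma}

Put $\delta_n:=4r^d(\log n)/n$. The hypotheses of the theorem give $\delta_n=o(\veps_n)$.

\begin{lemma}[Type Estimates]\label{lem:types}
There is an $N$ such that for all $n\ge N$, all $a\ge0$ and all $Q\in\calP(\calX^d)$,
\begin{align}
P^n\big(\KL{\hP}{P}\ge a\big)&\le e^{-n(a-\delta_n)}, \label{eqn:U}\\
P^n\big(|w_f-I(Q_f)|\le\delta_n\text{ for all pairs }f\big)&\ge e^{-n(\KL{Q}{P}+\delta_n)}. \label{eqn:L}
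\end{align}
\end{lemma}

\begin{lemma}[Contraction by Noise]\label{lem:noise}
Let $Y\to X\to Z$ be a Markov chain on $\calX$, and let $0<t<1$. If every entry of the channel from $X$ to $Z$ is at least $t/r$, then $I(Y;Z)\le(1-t)\,I(Y;X)$.
\end{lemma}

\subsection*{Proof of the upper bounds}

We first check that $G(P)>0$. Let $f=\{u,v\}$ span $e=\{i,j\}$, with the path running $u,\ldots,i,j,\ldots,v$. As $f\ne e$, we may assume by symmetry that $u\ne i$. The channel from $X_i$ to $X_u$ is positive, so data processing and Lemma~\ref{lem:noise} give, for some $t>0$,
\begin{equation}
I(P_f)\le I(X_j;X_u)\le(1-t)\,I(P_e)<I(P_e). \label{eqn:gap}
\end{equation}
Thus the compact set $\{G\le0\}$ does not contain $P$, and so $K>0$.

Fix $a\in(0,K)$. The function $G$ is positive on the compact set $\{Q:\KL{Q}{P}\le a\}$, so it exceeds $\veps_n$ on that whole set when $n$ is large. For such $n$,
\begin{equation}
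\KL{\hP}{P}\le a\quad\Longrightarrow\quad\text{(a) and (b) hold}. \label{eqn:ab}
\end{equation}

If $T_P$ is a tree, then (c) is vacuous. By Lemma~\ref{lem:conditions}, \eqref{eqn:ab} and \eqref{eqn:U}, we have $P^n(\calA_n)\le e^{-n(a-\delta_n)}$ for large $n$. Letting $a\uparrow K$ gives $\limsup_n n^{-1}\log P^n(\calA_n)\le-K$.

If $T_P$ is a proper forest, then \eqref{eqn:identity} and (F3) give $w_f\le\KL{\hP_f}{P_f}\le\KL{\hP}{P}$ for each cross pair $f$. For large $n$ we have $\veps_n\le a$, so $\KL{\hP}{P}<\veps_n$ implies (a), (b) and (c). Therefore
\begin{equation}
P^n(\calA_n)\le P^n\big(\KL{\hP}{P}\ge\veps_n\big)\le e^{-n(\veps_n-\delta_n)}. \label{eqn:upper}
\end{equation}

\subsection*{Proof of the lower bound for proper forests}

Fix a cross pair $f=\{u,v\}$. Let $\phi(x):=\mathbf{1}\{x=1\}-P_u(1)$ and $\psi(x):=\mathbf{1}\{x=1\}-P_v(1)$, and define
\[
Q^s(\bx):=P(\bx)\big(1+s\,\phi(x_u)\psi(x_v)\big),\qquad 0\le s\le1.
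\]
Under $P$, the variables $\phi(X_u)$ and $\psi(X_v)$ are independent, have mean zero and are bounded by $1$ in absolute value. Hence $Q^s$ is a distribution with $Q^s_u=P_u$ and $Q^s_v=P_v$. Since $Q^s/P=Q^s_f/(P_uP_v)$, we have
\[
\KL{Q^s}{P}=I(Q^s_f).
\]
This quantity is continuous in $s$, zero at $s=0$ and positive at $s=1$. For large $n$ we can therefore choose $s$ to make it equal to $\veps_n+2\delta_n$. On the event in \eqref{eqn:L} with $Q=Q^s$, we then have $w_f>\veps_n$, which reverses (c). Thus
\[
P^n(\calA_n)\ge e^{-n(\veps_n+3\delta_n)}.
\]
Together with \eqref{eqn:upper}, this proves the theorem for proper forests.

\subsection*{Proof of the lower bound for trees}

The uniform distribution has margin zero, so $K<\infty$. It remains to show that every $Q$ with $G(Q)\le0$ satisfies
\begin{equation}
\liminf_{n\to\infty}\frac1n\log P^n(\calA_n)\ge-\KL{Q}{P}. \label{eqn:lower}
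\end{equation}

Suppose first that $I(Q_e)=0$ for some $e\in E_P$. For large $n$, the event in \eqref{eqn:L} gives $w_e\le\delta_n<\veps_n$. This reverses (a), and \eqref{eqn:lower} follows.

Otherwise $0<I(Q_e)\le I(Q_f)$ for some chord $f$ spanning an edge $e$. Choose a node $i\in e\setminus f$ and $t\in(0,1)$. Let $Q^t$ be the law of a sample from $Q$ in which coordinate $i$ is replaced, with probability $t$, by an independent uniform symbol. Then $Q^t_f=Q_f$, and by Lemma~\ref{lem:noise},
\[
I(Q^t_e)\le(1-t)\,I(Q_e)<I(Q^t_f).
\]
For large $n$, the event in \eqref{eqn:L} with $Q^t$ in place of $Q$ therefore gives $w_e<w_f$, which reverses (b). So \eqref{eqn:lower} holds for $Q^t$, and letting $t\downarrow0$ proves it for $Q$. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection*{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:conditions}]
If $g$ lies on the path in $T$ between the endpoints of a pair $f$, then
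\begin{equation}
w_g\ge w_f, \label{eqn:exchange}
\end{equation}
since otherwise replacing $g$ by $f$ would give a heavier spanning tree.

Assume (a)--(c), and suppose that some $e\in E_P$ is not in $T$. Let $S$ be the component of $(V,E_P\setminus\{e\})$ containing one endpoint of $e$. The path in $T$ between the endpoints of $e$ leaves $S$ through some $g\ne e$, which must be a chord spanning $e$ or a cross pair. In either case $w_g<w_e$, contradicting \eqref{eqn:exchange}. So $E_P\subseteq T$. As $T$ is acyclic, its other edges are cross pairs, and (a) and (c) give $\hE_n=E_P$.

Conversely, assume that $\hE_n=E_P$. Each $e\in E_P$ was kept, so $w_e\ge\veps_n$. A chord $f$ has the same path in $T$ as in $T_P$, so $w_e\ge w_f$ for each edge $e$ that it spans. The path in $T$ of a cross pair $f$ contains a deleted edge $g$, so $w_f\le w_g\le\veps_n$. Thus no inequality is strictly reversed.
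\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
Let $m:=r^d$ and $n\ge\max\{2m,\,1/\min_\bx P(\bx)\}$. Since $(n+1)^m\le e^{n\delta_n/2}$, summing (F1) over types gives \eqref{eqn:U}.

For \eqref{eqn:L}, round each $nQ(\bx)$ up or down, keeping the total equal to $n$. This gives a type $Q'$ with $\|Q'-Q\|_1\le m/n$. By (F2), the entropy of $Q$ and that of each of its marginals change by at most $(m/n)\log n=\delta_n/4$. Now
\[
I(Q_{u,v})=H(Q_u)+H(Q_v)-H(Q_{u,v}),\qquad \KL{Q}{P}=-H(Q)-\sum_\bx Q(\bx)\log P(\bx),
\]
and $|\log P(\bx)|\le\log n$. So each mutual information changes by at most $3\delta_n/4$, and the divergence by at most $\delta_n/2$. The event in \eqref{eqn:L} thus contains $\{\hP=Q'\}$, and (F1) gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Write the channel from $X$ to $Z$ as $tU+(1-t)W$, where $U$ outputs a uniform symbol regardless of its input and $W$ is another channel. The output of $U$ is independent of $Y$. The output of $W$ has mutual information at most $I(Y;X)$ with $Y$, by data processing. Convexity in the channel from $Y$ to $Z$ gives the claim.
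\end{proof}

\section{Proof of Corollary~\ref{cor:uniform}}

In \eqref{eqn:gap} we may take $t=r\kappa$. Every term in \eqref{eqn:margin} is then at least $\gamma:=r\kappa I_0$ at $Q=P$. By Pinsker's inequality, $\|\mu-\nu\|_1^2\le2\KL{\mu}{\nu}$, and the uniform continuity of $I$ on $\calP(\calX^2)$, there is an $\veps_0\in(0,\gamma/3]$ such that $\KL{\mu}{\nu}<\veps_0$ implies $|I(\mu)-I(\nu)|<\gamma/3$.

Let $\veps_n\le\veps_0$, and suppose that $\KL{\hP_f}{P_f}<\veps_n$ for every pair $f$. Then (a) and (b) hold by the choice of $\veps_0$, and (c) holds by \eqref{eqn:identity}, so there is no error. By (F1) on $\calX^2$, a given pair has $\KL{\hP_f}{P_f}\ge\veps_n$ with probability at most $(n+1)^{r^2}e^{-n\veps_n}$. A union bound over pairs finishes the proof. \qed

\begin{thebibliography}{99}

\bibitem[Bhattacharyya et~al.(2021)]{BGPV21}
A.~Bhattacharyya, S.~Gayen, E.~Price, and N.~V. Vinodchandran.
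Near-optimal learning of tree-structured distributions by Chow-Liu.
In \emph{ACM Symposium on Theory of Computing}, 2021. arXiv:2011.04144.

\bibitem[Bresler and Karzand(2020)]{BK20}
G.~Bresler and M.~Karzand.
Learning a tree-structured Ising model in order to make predictions.
\emph{Annals of Statistics}, 48(2):713--737, 2020.

\bibitem[Chow and Liu(1968)]{CL68}
C.~K. Chow and C.~N. Liu.
Approximating discrete probability distributions with dependence trees.
\emph{IEEE Transactions on Information Theory}, 14(3):462--467, 1968.

\bibitem[Chow and Wagner(1973)]{CW73}
C.~K. Chow and T.~J. Wagner.
Consistency of an estimate of tree-dependent probability distributions.
\emph{IEEE Transactions on Information Theory}, 19(3):369--371, 1973.

\bibitem[Cover and Thomas(2006)]{CT06}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Wiley, 2nd edition, 2006.

\bibitem[Gretton and Gy\"orfi(2010)]{GG10}
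A.~Gretton and L.~Gy\"orfi.
Consistent nonparametric tests of independence.
\emph{Journal of Machine Learning Research}, 11:1391--1423, 2010.

\bibitem[Hoeffding(1965)]{Hoe65}
W.~Hoeffding.
Asymptotically optimal tests for multinomial distributions.
\emph{Annals of Mathematical Statistics}, 36(2):369--401, 1965.

\bibitem[Kallenberg(1985)]{Kal85}
W.~C.~M. Kallenberg.
On moderate and large deviations in multinomial distributions.
\emph{Annals of Statistics}, 13(4):1554--1580, 1985.

\bibitem[Lauritzen(1996)]{Lau96}
S.~L. Lauritzen.
\emph{Graphical Models}. Oxford University Press, 1996.

\bibitem[Makur and Singh(2023)]{MS23}
A.~Makur and J.~Singh.
Doeblin coefficients and related measures. arXiv:2309.08475, 2023.

\bibitem[Nikolakakis et~al.(2019)]{NKS19}
K.~E. Nikolakakis, D.~S. Kalogerias, and A.~D. Sarwate.
Optimal rates for learning hidden tree structures. arXiv:1909.09596, 2019.

\bibitem[Raginsky(2016)]{Rag16}
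M.~Raginsky.
Strong data processing inequalities and $\Phi$-Sobolev inequalities for discrete channels.
\emph{IEEE Transactions on Information Theory}, 62(6):3355--3389, 2016.

\bibitem[Tan et~al.(2011a)]{TATW11}
V.~Y.~F. Tan, A.~Anandkumar, L.~Tong, and A.~S. Willsky.
A large-deviation analysis of the maximum-likelihood learning of Markov tree structures.
\emph{IEEE Transactions on Information Theory}, 57(3):1714--1735, 2011.

\bibitem[Tan et~al.(2011b)]{TAW11}
V.~Y.~F. Tan, A.~Anandkumar, and A.~S. Willsky.
Learning high-dimensional Markov forest distributions: Analysis of error rates.
\emph{Journal of Machine Learning Research}, 12:1617--1653, 2011. arXiv:1005.0766.

\bibitem[Tandon et~al.(2020)]{TTZ20}
A.~Tandon, V.~Y.~F. Tan, and S.~Zhu.
Exact asymptotics for learning tree-structured graphical models with side information: Noiseless and noisy samples. arXiv:2005.04354, 2020.

\end{thebibliography}

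\end{document}
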